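\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\m{\mathsf{m}}
\def\E{\mathsf{E}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\cF{\mathcal{F}}
\def\bc{\mathbf{c}}
\def\bp{\mathbf{p}}
\def\hX{\widehat{X}}
\def\Tev{\mathrm{Tev}^X_{Y,n,\beta}}
\def\vT{\mathrm{vTev}^X_{Y,n,\beta}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Crit}{Crit}

\title{Tevelev degrees of Fano complete intersections\\ for surfaces and higher-dimensional domains}
\author{Claude}
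\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tevelev degrees count maps from a fixed curve to a variety which send general points to general points. We solve the same problem when the domain is an arbitrary nonsingular projective surface, the target is a general complete intersection $X$ of large dimension, and the degree of the map is large. The answer is a closed formula, in which an integral over the Picard variety takes the place of the quantum Euler class. In particular, maps from any surface to $X$ interpolate the largest number of points that a dimension count allows. For domains of any dimension we prove the formula up to any fixed fraction less than one of this number of points, and we show that this restriction cannot be removed in dimension at least three.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Tevelev degrees for a domain of any dimension}

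We work over $\C$. Let $X=V(F_1,\dots,F_L)\subset\P^{N-1}$ be a nonsingular complete intersection of dimension $r=N-L-1\geq3$ and degrees $\m=(m_1,\dots,m_L)$, where $L\geq1$ and all $m_i\geq2$. Write $F=(F_1,\dots,F_L)$ and $|\m|=\sum m_i$, and let $\hX\subset\C^N$ be the cone over $X$.

Let $Y$ be a nonsingular irreducible projective variety of dimension $s$ and irregularity $q=h^1(\cO_Y)$. Fix an ample line bundle $A$ and a line bundle $B$ on $Y$, and put
$$
\beta=k\,c_1(A)+c_1(B)\in H^2(Y,\Z),\qquad J=\mathrm{Pic}^\beta(Y).
$$
For $M\in J$ set $h_j=\chi(Y,M^j)$ and $h=h_1$. Let $\Mor_\beta(Y,X)$ be the scheme of morphisms $f:Y\to X$ with $f^*\cO(1)\in J$. Such a morphism is given by $N$ sections of some $M\in J$ satisfying $F(f)=0$. For large $k$ the expected dimension is therefore
$$
\delta=q+Nh-1-\sum_{i=1}^Lh_{m_i}.
$$

\begin{definition}
Let $0\leq n\leq\delta/r$ and $n'=\delta-rn$. Choose general points $p_1,\dots,p_{n+n'}\in Y$, general points $x_1,\dots,x_n\in X$ and general hyperplanes $H_1,\dots,H_{n'}$. Consider the subscheme of $\Mor_\beta(Y,X)$ given by
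$$
f(p_\nu)=x_\nu\quad(1\leq\nu\leq n),\qquad f(p_{n+\nu})\in H_\nu\quad(1\leq\nu\leq n').
$$
If it is finite and reduced, its cardinality is the \textbf{Tevelev degree} $\Tev$.
\end{definition}

The case of main interest is $n=\lfloor\delta/r\rfloor$. When $Y$ is a general curve and $n'=0$, we recover the usual geometric Tevelev degree. For curves there is also a virtual count, which Buch and Pandharipande \cite{BP} express through the point class and the quantum Euler class of $X$. Cela \cite{C} determined the latter class for Fano complete intersections. For $s\geq2$ there is no Gromov-Witten theory to appeal to; see \cite{J} for the difficulties with virtual classes on spaces of maps from surfaces. We show that the geometric count nevertheless has a formula of the same shape.

\subsection{The point factor and the Euler factor}

For $j\geq1$ put
$$
d_j=N-\sum_{i=1}^Lm_i^{\,j}.
$$
Thus $j!\,\mathrm{ch}_j(T_X)$ is $d_j$ times the $j$-th power of the hyperplane class. The number $d_1$ is the Fano index, and positivity of $d_2$ is the higher Fano condition studied in \cite{dJS}.

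The \textbf{point factor} is
$$
\mathsf{P}_s=\prod_{i=1}^L\ \frac1{m_i}\prod_{j=1}^{m_i-1}\Big(\frac j{m_i}\Big)^{\binom{j+s-1}{s-1}}.
$$
Let $\pi:Y\times J\to J$ be the projection, and let $\cM$ be a Poincar\'e bundle which is trivial on one slice $\{y\}\times J$. In rational cohomology $c_1(\cM)=\beta+\xi$ with $\xi\in H^1(Y)\otimes H^1(J)$. The \textbf{Euler factor} is
$$
\E_{Y,\beta}=\int_J\exp\Bigg(\sum_{j\geq1,\ a\geq0}\frac{(-1)^j(j-1)!}{(2j)!\,a!}\;d_{j+a}\;\pi_*\big(\xi^{2j}\beta^a\,\mathrm{td}(Y)\big)\Bigg).
$$
It equals $1$ if $q=0$. By analogy with the case of curves we write
\begin{equation}\label{eqn:vTev}
\vT=\mathsf{P}_s^{\,n}\cdot\E_{Y,\beta}\cdot\prod_{i=1}^Lm_i^{\,h_{m_i}}.
\end{equation}
For a curve of genus $g$ the Euler factor is $d_1^{\,g}$. This is the factor contributed by the quantum Euler class in \cite{C} when $d_1\geq2$, and Equation \ref{eqn:vTev} becomes the formula found in \cite[Theorem 5.19]{BP} for complete intersections of low degree. For a surface,
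\begin{equation}\label{eqn:Esurface}
\E_{Y,\beta}=\int_J\exp\Big(-\frac12\,\pi_*\big(\xi^2(d_2\beta-\tfrac12d_1K_Y)\big)+\frac{d_2}{24}\,\pi_*\xi^4\Big).
\end{equation}

\subsection{Statement of the main theorems}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\m$ there is an integer $r_0$ such that the following holds for $r\geq r_0$ and general $X$. Let $Y$ be any nonsingular projective surface, and let $k$ be sufficiently large. Then for all $0\leq n\leq\delta/r$ the Tevelev degree is defined, and
$$
\Tev=\E_{Y,\beta}\cdot\prod_{i=1}^L\Big(1^2\,2^3\cdots(m_i-1)^{m_i}\Big)^n\;m_i^{\,h_{m_i}-n\binom{m_i+1}2}=\vT.
$$
The dense Zariski open set of allowed $X$ does not depend on $Y$, $\beta$ or $n$. For very general $X$ one can take $r_0=C|\m|^9$, where $C$ is an absolute constant.
\end{theorem}

For example, let $X$ be a cubic hypersurface as in the theorem, let $Y=\P^2$, and let $k$ be a large multiple of $2r$. Then $n=\delta/r$ is an integer, and exactly
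$$
8^n\cdot3^{\binom{3k+2}2-6n}
$$
morphisms $\P^2\to X$ given by forms of degree $k$ send $n$ general points to $n$ general points.

For domains of any dimension we have the following result. Here $X$ need not be general.

\begin{theorem}\label{thm:higher}
Fix $\m$, $s\geq2$ and $0<\eta<1$. There is an integer $r_0$ such that the following holds for every nonsingular $X$ of dimension $r\geq r_0$. Let $Y$ have dimension $s$, and let $k$ be sufficiently large. Then for all $0\leq n\leq(1-\eta)\delta/r$ the Tevelev degree is defined, and $\Tev=\vT$.
\end{theorem}

The restriction to surfaces in Theorem \ref{thm:main} is necessary.

\begin{proposition}\label{prop:quadric}
Let $Y=\P^s$ with $s\geq3$, let $X$ be a nonsingular quadric of dimension $r>2^s$, and let $\beta=c_1(\cO(k))$, where $k$ is a sufficiently large multiple of $r\cdot s!$. Then $n=\delta/r$ is an integer, and $\Tev$ is either undefined or strictly smaller than $\vT$.
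\end{proposition}

We do not know whether the formula holds for $s\geq3$ and maximal $n$ when $X$ is a general hypersurface of degree at least three. We have not tried to optimize $r_0$.

\subsection{Application: interpolation for surfaces}

\begin{corollary}\label{cor:interpolation}
Let $X$, $Y$ and $k$ be as in Theorem \ref{thm:main}, and let $p_1,\dots,p_n\in Y$ and $x_1,\dots,x_n\in X$ be general. There is an $f\in\Mor_\beta(Y,X)$ with $f(p_\nu)=x_\nu$ for all $\nu$ if and only if $rn\leq\delta$. In that case $f$ can be chosen so that $h^0(f^*T_X)=\delta$ and $H^0(f^*T_X)\to\bigoplus_\nu T_{x_\nu}X$ is surjective.
\end{corollary}

\subsection{Earlier work}

Tevelev degrees originate in \cite{T} and were defined in \cite{CPS}. Their virtual version was introduced in \cite{BP} and computed for complete intersections in \cite{BP,C}. The comparison with geometric counts is the subject of \cite{LP,BLLRST}. In \cite{L}, Lian obtained the geometric degrees of hypersurfaces by projective geometry, and Section \ref{sec:prelim} adapts his approach. In all these papers the domain is a curve.

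For larger domains, Browning and Yamagishi \cite{BY} and Mishra \cite{M} proved that spaces of maps from $\P^s$ to a hypersurface are irreducible of the expected dimension, when $N$ is large in terms of $s$, $\m$ and $k$. Work of Hase-Liu announced in \cite{M} treats arbitrary domains under a much better bound. We therefore claim no novelty for the dimension of $\Mor_\beta(Y,X)$. Interpolation with target a projective space has been studied for special varieties, such as del Pezzo surfaces \cite{LaP}. We know of no earlier formula for Tevelev degrees of complete intersections with $s\geq2$.

The main difficulty is to exclude solutions with base points at the $p_\nu$. When $n$ is maximal, few sections of $M$ vanish at all the $p_\nu$. The equation $F(f)=0$ for such sections then has about as many unknowns as conditions, up to a bounded factor, however large $N$ is. So it is not enough to have many variables. We degenerate the problem to copies of one problem of bounded size, about the nodes of a line arrangement, and solve that directly.

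Three of our tools are adapted from elsewhere. Lemma \ref{lem:poly} follows Birch's use of singular loci \cite{Bi}, and is a case of the universality of forms of high rank \cite{KZ}. Lemma \ref{lem:uniform} uses the normic forms of Tsen and Lang \cite{La}. Lemma \ref{lem:cut} is a nonlinear version of Dumnicki's cutting method \cite{D}.

\section{A preliminary computation}\label{sec:prelim}

\subsection{Conventions}

From now on $s\geq2$ and $d_s>0$. After replacing $A$ by a power and treating the residue classes of $k$ separately, we may assume that $A$ is very ample. We always take $k$ large in terms of $X,Y,A,B$ and $\eta$. The symbol $o(h)$ refers to $k\to\infty$, uniformly in the number of points. For all $M\in J$ the bundles $M$ and $M^{m_i}$ have no higher cohomology. We set
$$
\delta_0=Nh-\sum_ih_{m_i}=\delta+1-q=d_sh+o(h).
$$

A \emph{cone} is a closed algebraic subset of a vector space which is stable under scaling. We use two standard facts repeatedly.
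\begin{itemize}
\item[(C1)] A homogeneous equation of positive degree lowers the dimension of a cone by at most one. Hence the preimage of a cone under a linear map has codimension at most that of the cone.
\item[(C2)] In a closed family of cones the dimension is upper semicontinuous.
\end{itemize}

Fix $k_0$ such that all line bundles of class $k_0c_1(A)\pm c_1(B)$ are very ample. A finite set $I\subset Y$, with ideal sheaf $\cI$, is \emph{separated by $A^{k'}$} if it imposes independent conditions on $H^0(A^{k'})$. If this holds for some $k'\leq k-k_0$, then
\begin{equation}\label{eqn:jets}
H^0(M^j)\longrightarrow H^0(M^j\otimes\cO_Y/\cI^j)\quad\text{is surjective for all }M\in J,\ j\geq1.
\end{equation}
Indeed, for $p\in I$ take $\sigma\in H^0(A^{k'})$ vanishing on $I\setminus\{p\}$ but not at $p$. Then multiply $\sigma^j$ by sections of the $j$-th power of the very ample bundle $M\otimes A^{-k'}$.

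Since $d_s\leq r-2$, we have $\delta/r\leq h^0(A^{k-k_0})$ for large $k$. So (\ref{eqn:jets}) holds for any $n\leq\delta/r$ general points.

\subsection{A compactification}

Fix general points $p_1,\dots,p_n$, with ideal sheaf $\cI$, and nonzero vectors $x_1,\dots,x_n\in\hX$. Put $\cV_j=\pi_*\cM^j$. By (\ref{eqn:jets}), the tuples $f$ with $f(p_\nu)$ proportional to $x_\nu$ for all $\nu$ form a subbundle $\mathcal{E}\subset\cV_1^{\oplus N}$ of rank $Nh-n(N-1)$. Let $\P(\mathcal{E})\to J$ be its bundle of lines, and let $\zeta=c_1(\cO(1))$.

Consider one pair $(p,x)=(p_\nu,x_\nu)$ and one equation $F_i$, of degree $m=m_i$. Choose a complement to $\C x$ in $\C^N$ and write $f=\lambda x+u$ accordingly. Then $u(p)=0$. Expand
$$
F_i(\lambda x+u)=\sum_{j=1}^m\lambda^{m-j}F_i^{(j)}(u),
$$
where $F_i^{(j)}$ is a form of degree $j$. Define $G_j\in H^0(M^j)$ by
\begin{equation}\label{eqn:G}
G_0=0,\qquad G_j=\lambda G_{j-1}+F_i^{(j)}(u).
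\end{equation}
Thus $G_j$ is homogeneous of degree $j$ in $f$, and $G_m=F_i(f)$.

On the subscheme where $G_{j-1}$ vanishes to order $j$ at $p$, so does $G_j$. On that subscheme the degree $j$ Taylor term of $G_j$ is a section of
\begin{equation}\label{eqn:bundle1}
\mathrm{Sym}^jT_p^*Y\otimes\cM^j|_{\{p\}\times J}\otimes\cO(j).
\end{equation}
We impose the vanishing of these sections successively, for $j=1,\dots,m-1$, for all $i$ and all $\nu$. After that $F_i(f)$ is a section of
\begin{equation}\label{eqn:bundle2}
\pi_*(\cM^{m_i}\otimes\cI^{m_i})\otimes\cO(m_i),
\end{equation}
which is a vector bundle by (\ref{eqn:jets}). We impose its vanishing for all $i$, and call the resulting scheme $Z\subset\P(\mathcal{E})$. In total we have used $\sum_i(h_{m_i}-n)=\dim\P(\mathcal{E})-n'$ equations.

If $f(p)=0$, then $f$ has a differential $d_pf:T_pY\to\C^N$, well defined up to a scalar.

\begin{lemma}\label{lem:Z}
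On the open set where all $f(p_\nu)\neq0$, the scheme $Z$ is defined by $F(f)=0$. In general, $[f]\in\P(\mathcal{E})$ lies in $Z$ if and only if $F(f)=0$ and
$$
\C x_\nu+\im d_{p_\nu}f\subset\hX\quad\text{for every $\nu$ with }f(p_\nu)=0.
$$
\end{lemma}
\begin{proof}
The difference $F_i(f)-\lambda^{m-j}G_j$ vanishes to order $j+1$ at $p$. So where $\lambda(p)$ is invertible, $F_i(f)=0$ implies the other equations at $p$.

If $\lambda(p)=0$ and $G_{j-1}$ vanishes to order $j$, then by (\ref{eqn:G}) the degree $j$ term of $G_j$ is $F_i^{(j)}\circ d_pu$. These terms vanish for $j=1,\dots,m$ exactly when $F_i$ vanishes on $\C x+\im d_pu=\C x+\im d_pf$.
\end{proof}

\subsection{The degree of the compactification}

The condition $f(p_{n+\nu})\in H_\nu$ extends to a divisor of class $\zeta$ on $\P(\mathcal{E})$. Let $Z'$ be the intersection of $Z$ with these $n'$ divisors.

\begin{proposition}\label{prop:degree}
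The product of $\zeta^{n'}$ and the top Chern classes of all the bundles (\ref{eqn:bundle1}) and (\ref{eqn:bundle2}) has degree $\vT$. If $Z'$ is finite and reduced, it has exactly $\vT$ points.
\end{proposition}
\begin{proof}
The bundles $\cM|_{\{p\}\times J}$ have zero first Chern class. Hence (\ref{eqn:bundle1}) has top Chern class $(j\zeta)^{\binom{j+s-1}{s-1}}$, and $c(\mathcal{E})=c(\cV_1)^N$. Likewise (\ref{eqn:bundle2}) has top Chern class
$$
\sum_jc_j(\cV_{m_i})(m_i\zeta)^{w_i-j},\qquad w_i=h_{m_i}-n\binom{m_i+s-1}s.
$$
Push the product forward to $J$, and use $\binom{m+s-1}s=\sum_{j=0}^{m-1}\binom{j+s-1}{s-1}$. The degree is
$$
\mathsf{P}_s^{\,n}\prod_im_i^{\,h_{m_i}}\int_Jc(\cV_1)^{-N}\prod_i\Big(\sum_jm_i^{-j}c_j(\cV_{m_i})\Big).
$$
For any bundle, $\log\sum_jt^jc_j=\sum_{j\geq1}(-1)^{j-1}(j-1)!\,t^j\mathrm{ch}_j$. By Grothendieck-Riemann-Roch,
$$
m^{-j}\mathrm{ch}_j(\cV_m)=\sum_{a\geq0}\frac{m^{j+a}}{(2j)!\,a!}\,\pi_*\big(\xi^{2j}\beta^a\,\mathrm{td}(Y)\big).
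$$
So the integral is $\E_{Y,\beta}$.

The successive localized top Chern classes \cite[Section 14.1]{F} represent the product by a zero-cycle on $Z'$. Locally the sections lift to $\dim\P(\mathcal{E})$ functions on the nonsingular variety $\P(\mathcal{E})$, and these functions define $Z'$. A reduced isolated point therefore has multiplicity one.
\end{proof}

\section{Proof of the main theorems}

\subsection{Plan of the proof}\label{sec:plan}

Lemma \ref{lem:Z} leads to the following cones. Let $V$ be a finite-dimensional space of sections of a line bundle on a nonsingular irreducible $s$-fold, and let $I$ be a set of $b$ points. Define
$$
Q(V,I)=\Big\{(f,(y_p))\in V^N\times(\C^N)^I:\ F(f)=0,\ f|_I=0,\ \C y_p+\im d_pf\subset\hX\text{ for }p\in I\Big\}.
$$
Let $Q^\circ(V,I)$ be the open subset where $f\neq0$. We abbreviate $Q(H^0(M),I)$ to $Q(M,I)$.

If $F(f)=0$ and $f(p)=0$, then $\im d_pf\subset\hX$. For a linear map $\phi:\C^s\to\C^N$ with image in $\hX$, put
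$$
c(\phi)=r+1-\dim\{y\in\C^N:\C y+\im\phi\subset\hX\}.
$$
Counting equations gives
$$
0\leq c(\phi)\leq\tau:=\sum_i\Big(\binom{m_i+s-1}s-1\Big).
$$
The conditions $c(\phi)\leq c$ are closed, by (C2). Moreover $c(\phi)=0$ if and only if $\phi=0$. Indeed, if $0\neq v\in\im\phi$, then $y$ must lie in $T_v\hX$, which does not contain the irreducible cone $\hX$.

Set $\gamma=(s+3)^{-s}$. The theorems follow from two propositions. In both, the generality required of $I$ is independent of $M$.

\begin{proposition}[Few base points]\label{prop:few}
Let $X$ and $Y$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:higher}. Suppose that $I$ is empty, or any single point, or a general set of $b\leq\gamma h$ points. Then $\dim Q(M,I)=\delta_0$ for all $M\in J$. Moreover the map $H^0(M)^N\to\bigoplus_iH^0(M^{m_i})$ given by $F$ is a submersion at all points of $Q(M,\emptyset)$ outside a subset of dimension less than $\delta_0$.
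\end{proposition}

This is proved in Section \ref{sec:few}.

\begin{proposition}[Many base points]\label{prop:many}
Let $X$, $Y$ and $n$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:higher}. Let $I$ be a general set of $b$ points, where $\gamma h<b\leq n$. Then $\dim Q^\circ(M,I)<\delta_0+b$ for all $M\in J$.
\end{proposition}

This is proved in Sections \ref{sec:degeneration}--\ref{sec:surfaces}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:higher}]
We may assume $r\geq\tau+s$. Let $\mathcal{H}\subset\P(\cV_1^{\oplus N})$ be the scheme defined by $F(f)=0$. By Proposition \ref{prop:few} it is nonsingular of dimension $\delta$ outside a closed subset of smaller dimension.

For $p\in Y$, the fibers of $Q(M,\{p\})\to\{f:F(f)=0,\ f(p)=0\}$ have dimension at least $r+1-\tau>s$. Letting $p$ vary, we see that the $[f]\in\mathcal{H}$ with a base point also form a closed subset of dimension less than $\delta$. Removing both subsets leaves a nonsingular open subscheme $\mathcal{H}^\circ\subset\Mor_\beta(Y,X)$ of pure dimension $\delta$.

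Fix general $p_1,\dots,p_n$, and let $x\in X^n$ be general. By Lemma \ref{lem:Z}, the part of $Z$ where all $f(p_\nu)\neq0$ is the fiber over $x$ of the evaluation map on an open subscheme of $\mathcal{H}$. By generic smoothness, its intersection with $\mathcal{H}^\circ$ is empty or nonsingular of dimension $n'$. The rest of this fiber has dimension less than $n'$.

Now fix a nonempty $I\subset\{p_1,\dots,p_n\}$, of size $b$. Consider all pairs $(x,[f])$ with $x\in X^n$ and $[f]\in Z$, such that $I$ is exactly the set of $p_\nu$ at which $f$ vanishes. The $x_\nu$ with $p_\nu\notin I$ are determined by $f$. By Lemma \ref{lem:Z} and the two propositions, these pairs form a family of dimension at most
$$
q+\max_M\dim Q^\circ(M,I)-1-b<q+\delta_0-1=\delta.
$$
The fiber over a general $x$ thus has dimension less than $n'$.

We have shown that $\dim(Z\setminus\mathcal{H}^\circ)<n'$. As $p$ and $H$ vary, the divisors given by $f(p)\in H$ have no common point in $\P(\mathcal{E})$. So $n'$ general ones miss $Z\setminus\mathcal{H}^\circ$. By Bertini's theorem they cut $Z\cap\mathcal{H}^\circ$ in a finite reduced scheme. Therefore $Z'$ is finite and reduced, and it is the scheme in the definition of $\Tev$. Proposition \ref{prop:degree} gives its cardinality.
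\end{proof}

\subsection{Regular systems of equations}

Let $U$ be a vector space, and let $W$ be a vector space graded in positive degrees, both of finite dimension. Let $\Phi:U\to W$ be a polynomial map whose component in $W_j$ is homogeneous of degree $j$. Let $\Sigma(\Phi)$ be the cone of points of $\Phi^{-1}(0)$ at which $\Phi$ is not a submersion. We call $\Phi$ \textbf{regular} if $\codim_U\Sigma(\Phi)>\dim W$.

\begin{lemma}\label{lem:regular}
The following hold.
\begin{itemize}
\item[(a)] A regular map is surjective, and its zero locus has pure codimension $\dim W$.
\item[(b)] If $\iota:U'\to U$ is linear and $\Phi\circ\iota$ is regular, then $\Phi$ is regular.
\item[(c)] If $\Phi$ is regular and $\varpi:W\to W'$ is a graded surjection, then $\varpi\circ\Phi$ is regular.
\item[(d)] A product of regular maps is regular.
\end{itemize}
\end{lemma}
\begin{proof}
Every component of $\Phi^{-1}(0)$ has codimension at most $\dim W$, so it contains a point where $\Phi$ is a submersion. This gives the codimension. It also shows that the image contains a neighborhood of $0$, and scaling gives surjectivity. This proves (a), and (d) follows.

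Part (b) follows from (C1), since $\iota^{-1}\Sigma(\Phi)\subset\Sigma(\Phi\circ\iota)$. For (c), note that $\Sigma(\varpi\circ\Phi)\cap\Phi^{-1}(0)\subset\Sigma(\Phi)$. The left side is cut out of $\Sigma(\varpi\circ\Phi)$ by $\dim W-\dim W'$ homogeneous equations, so (C1) applies again.
\end{proof}

For a commutative graded algebra $R$, we say that \emph{$F$ is regular on $R$} if
$$
\Phi_R:R_1^N\to\bigoplus_iR_{m_i},\qquad f\mapsto F(f),
$$
is regular. By (b) and (c), this property passes along any graded homomorphism $R\to R'$ which is surjective in the degrees $m_i$.

\begin{lemma}\label{lem:poly}
Let $R=\C[z_1,\dots,z_t]$ and $w=\sum_i\dim R_{m_i}$. If $X$ is nonsingular and $N\geq2w+L$, then $F$ is regular on $R$.
\end{lemma}
\begin{proof}
For a nonzero $\alpha=(\alpha_i)\in\bigoplus_iR_{m_i}^*$, put $\Phi_\alpha(f)=\sum_i\alpha_i(F_i(f))$. The cone $\Sigma(\Phi_R)$ is contained in the union of the critical loci $\Crit(\Phi_\alpha)$, where $[\alpha]$ runs over a projective space of dimension $w-1$. So it suffices to show that $\codim\Crit(\Phi_\alpha)\geq N-L$.

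Let $m$ be the largest $m_i$ with $\alpha_i\neq0$, and let $\Psi$ be the degree $m$ part of $\Phi_\alpha$. The points at infinity of $\Crit(\Phi_\alpha)$ lie on the cone $\Crit(\Psi)$, so it suffices to treat $\Psi$.

Powers of linear forms span $R_m$. After a change of coordinates we may therefore assume that the numbers $\alpha_i(z_1^m)$ with $m_i=m$ are not all zero. For $v\in\C^N$ we have $\Psi(z_1v)=G(v)$, where $G=\sum_{m_i=m}\alpha_i(z_1^m)F_i$. Since $X$ is nonsingular, $\Crit(G)\cap\hX=\{0\}$, and so $\dim\Crit(G)\leq L$. The preimage of $\Crit(\Psi)$ under $v\mapsto z_1v$ lies in $\Crit(G)$. Now apply (C1).
\end{proof}

The next lemma gives regularity on infinitely many algebras with one bound on $N$. For $a\geq0$ let
$$
R^{(a)}=\bigoplus_{j\geq0}H^0\big(\P^{2s+1}\times\P^{s+1},\cO(ja,j)\big).
$$

\begin{lemma}\label{lem:uniform}
If $X$ is nonsingular and $N$ is large in terms of $\m$ and $s$, then $F$ is regular on $R^{(a)}$ for every $a$. For very general $F$ it suffices that
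$$
N\geq t:=\sum_i2m_i^{2s+2}\binom{m_i+s+1}{s+1}.
$$
\end{lemma}
\begin{proof}
It is enough to find one tuple $F'$ of degrees $\m$ in $t$ variables which is regular on every $R^{(a)}$. Indeed, for large $N$, Lemmas \ref{lem:poly} and \ref{lem:regular}(a) show that $F'$ is obtained from $F$ by a linear substitution, and Lemma \ref{lem:regular}(b) applies. The second statement follows because, for each $a$, regularity is an open condition on $F$ by (C2).

By using disjoint sets of variables and Lemma \ref{lem:regular}(d), we reduce to one form of degree $m$. Let $z$ and $w$ be the coordinates on the two projective spaces. Consider the pairs of multi-indices $(\rho,\nu)$ with
$$
\rho\in\{0,\dots,m-1\}^{2s+2},\quad m\text{ divides }|\rho|,\qquad\nu\in\Z_{\geq0}^{s+2},\quad|\nu|=m.
$$
Let $F''$ be the sum, over all these pairs, of a product of $m$ new variables. Let $F'$ be the sum of two copies of $F''$ in disjoint variables.

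Factor $z^\rho w^\nu$ into $m$ monomials of bidegree $(|\rho|/m,1)$. For the $m$ variables belonging to $(\rho,\nu)$, substitute these monomials multiplied by one form $g_{\rho,\nu}(z)$ of degree $a-|\rho|/m$. Forms of negative degree are zero. This linear substitution turns $F''$ into the map
$$
\Theta:(g_{\rho,\nu})\longmapsto\sum_{\rho,\nu}z^\rho w^\nu g_{\rho,\nu}^m\in R^{(a)}_m.
$$
Every monomial of $R^{(a)}_m$ is uniquely of the form $z^\rho w^\nu(z^u)^m$. So the source and target of $\Theta$ have the same dimension, say $\ell$. For the same reason the nonzero summands have distinct leading monomials, and so $\Theta^{-1}(0)=\{0\}$. Hence $\Theta$ is finite and generically \'etale.

Suppose that $\Theta(g)+\Theta(g')$ vanishes at $(g,g')$ and is not a submersion there. Then $g$ lies in the ramification locus of $\Theta$, and there are finitely many choices of $g'$ for each $g$. These points have dimension less than $\ell$ in a space of dimension $2\ell$. Thus $\Theta(g)+\Theta(g')$ is regular, and by Lemma \ref{lem:regular}(b) $F'$ is regular on $R^{(a)}$.
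\end{proof}

\subsection{Few base points}\label{sec:few}

We first write $Q(M,I)$ as the zero locus of some $\Phi_R$. Trivialize the fibers of $M$ at the points of $I$. Let $R(M,I)$ be the graded algebra whose elements of degree $j$ are the tuples $(\sigma,(\Gamma_p)_{p\in I})$, where
\begin{itemize}
\item $\sigma\in H^0(M^j\otimes\cI^j)$, and
\item $\Gamma_p$ is a form of degree $j$ on $\C\oplus T_pY$ whose restriction to $T_pY$ is the degree $j$ Taylor term of $\sigma$ at $p$.
\end{itemize}
Let $\epsilon$ be the coordinate on the summand $\C$. An element of $R(M,I)_1^N$ has the form $(f,(\epsilon y_p+d_pf)_p)$. Therefore
$$
\Phi_{R(M,I)}^{-1}(0)=Q(M,I).
$$
In degree $j$, the elements with $\sigma=0$ form a space of dimension $b\binom{j+s-1}s$.

\begin{proof}[Proof of Proposition \ref{prop:few}]
In all three cases $I$ is separated by $A^{k'}$, where $k'=\lfloor k/(s+2)\rfloor$. By (\ref{eqn:jets}), $\dim R(M,I)_j=h_j$ for $j=1$ and $j=m_i$. So both assertions follow if $F$ is regular on $R(M,I)$. By Lemma \ref{lem:uniform}, it suffices to find a homomorphism $R^{(a)}\to R(M,I)$ which is surjective in each degree $m=m_i$.

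Put $a=k-\lfloor k/(s+1)\rfloor$ and $D=M\otimes A^{-a}$. The sheaf $\cI\otimes A^{k'+1}$ is $0$-regular in the sense of Castelnuovo and Mumford. Hence $\cI\otimes D$ is globally generated. Let $\widetilde Y$ be the blow-up of $Y$ at $I$, with exceptional divisor $E$. Choose $g_0,\dots,g_s\in H^0(\cI\otimes D)$ which generate $D'=D(-E)$ on $\widetilde Y$. Their differentials span $T_p^*Y$ for each $p\in I$.

Embed $Y$ in $\P^{2s+1}$ by sections of $A$, independently of $k$. For large $k$, forms of degree $ma$ then surject onto $H^0(A^{ma})$. Trivialize the fibers of $A$ and $D$ at $I$ compatibly with those of $M$. We define the homomorphism on products of forms by
$$
G(z)\,G'(w)\longmapsto\Big(G|_Y\cdot G'(g_0,\dots,g_s,0),\ \big(G(p)\,G'(d_pg_0,\dots,d_pg_s,\epsilon)\big)_{p\in I}\Big).
$$
As $A^{ma}$ separates $I$, the image contains all elements of degree $m$ with $\sigma=0$. It remains to show that it surjects onto $H^0(M^m\otimes\cI^m)=H^0(\widetilde Y,A^{ma}\otimes D'^m)$. This follows if the maps
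$$
\langle g_0,\dots,g_s\rangle\otimes H^0(A^{ma}\otimes D'^j)\longrightarrow H^0(A^{ma}\otimes D'^{j+1}),\qquad j\geq0,
$$
are surjective. By the Koszul complex of the $g_i$, it suffices that
$$
H^i(\widetilde Y,A^{ma}\otimes D'^{j-i})=0\qquad\text{for }1\leq i\leq s.
$$
Since $ma\geq2sk/(s+1)$, the classes $maA-K_Y-(s-1)D$ and $maA-K_Y-sD$ are ample on $Y$. If $j-i\geq1-s$, write
$$
maA+(j-i)D'=K_{\widetilde Y}+(j-i+s-1)D'+\big(maA-K_Y-(s-1)D\big)
$$
and apply Kawamata-Viehweg vanishing. The only other case is $j=0$, $i=s$. Then the group is dual to $H^0(\widetilde Y,K_Y+sD-maA-E)$, which is zero.
\end{proof}

\subsection{Degeneration to pieces of bounded size}\label{sec:degeneration}

Let $V$ be as in Section \ref{sec:plan}. For points $\bp=(p_1,\dots,p_b)$ and a sequence $\bc\in\{0,\dots,\tau\}^b$, consider the cone
$$
\cF(V,\bp,\bc)=\{f\in V^N:\ F(f)=0,\ f(p_\nu)=0\text{ and }c(d_{p_\nu}f)\leq c_\nu\text{ for all }\nu\}.
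$$
Define
$$
\psi(V,\bc)=\min_\bp\dim\cF(V,\bp,\bc)+\sum_\nu(r-c_\nu).
$$
By (C2) the minimum is attained for general $\bp$. The order of the entries of $\bc$ does not matter.

Put $V^+=H^0(A^{k+k_0})$. For every $M\in J$, multiplication by a nonzero section of $A^{k+k_0}\otimes M^{-1}$ embeds $\cF(H^0(M),\bp,\bc)$ in $\cF(V^+,\bp,\bc)$. Stratify $Q^\circ(M,I)$ by the numbers $c(d_pf)$. For general $I$ and all $M\in J$ we obtain
\begin{equation}\label{eqn:Qpsi}
\dim Q^\circ(M,I)\leq b+\max_\bc\psi(V^+,\bc).
\end{equation}
Here $\bc$ runs over the sequences with $\cF(V^+,\bp,\bc)\neq\{0\}$ for general $\bp$. So Proposition \ref{prop:many} follows if $\psi(V^+,\bc)<\delta_0$ for all such $\bc$.

For a finite set $S\subset\Z^s$, let $V_S$ be the span of the functions $t^u$, $u\in S$, on $(\C^*)^s$. Choose local coordinates $t_1,\dots,t_s$ at a point of $Y$, and trivialize $A$ near it. Let $S^+$ be the set of lexicographically smallest exponents of the nonzero elements of $V^+$. Then $|S^+|=\dim V^+$.

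\begin{lemma}\label{lem:monomial}
We have $\psi(V^+,\bc)\leq\psi(V_{S^+},\bc)$.
\end{lemma}
\begin{proof}
Choose a basis $\sigma_u=t^u+(\text{larger terms})$ of $V^+$, indexed by $u\in S^+$. Choose integer weights $\omega_1\gg\dots\gg\omega_s>0$, so that $t^u$ is the only term of least weight in $\sigma_u$. Put
$$
\sigma_u^\varepsilon(t)=\varepsilon^{-\omega\cdot u}\sigma_u(\varepsilon^\omega t),\qquad\varepsilon^\omega t=(\varepsilon^{\omega_1}t_1,\dots,\varepsilon^{\omega_s}t_s).
$$
Fix general points $\bp$ of $(\C^*)^s$ and a ball containing them. For $t$ in the ball and $\varepsilon$ small, $\sigma_u^\varepsilon(t)$ is holomorphic in $(\varepsilon,t)$, and $\sigma_u^0=t^u$.

The tuples $(v_u)\in(\C^N)^{S^+}$ for which $\sum v_u\sigma_u^\varepsilon$ satisfies the conditions defining $\cF$ at $\bp$ form a closed family of cones. Its fiber is $\cF(V_{S^+},\bp,\bc)$ for $\varepsilon=0$, and is isomorphic to $\cF(V^+,\varepsilon^\omega\bp,\bc)$ for $\varepsilon\neq0$. Now apply (C2).
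\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that an affine hyperplane disjoint from $S$ divides it into $S'$ and $S''$, and that $\bc=(\bc',\bc'')$. Then
$$
\psi(V_S,\bc)\leq\psi(V_{S'},\bc')+\psi(V_{S''},\bc'').
$$
\end{lemma}
\begin{proof}
Choose an integral affine function $\Lambda(u)=\omega\cdot u+\omega_0$ which is negative on $S'$ and positive on $S''$. For $(v_u)\in(\C^N)^S$ put
$$
f'_\varepsilon=\sum_{u\in S'}v_ut^u+\sum_{u\in S''}\varepsilon^{\Lambda(u)}v_ut^u,\qquad
f''_\varepsilon=\sum_{u\in S'}\varepsilon^{-\Lambda(u)}v_ut^u+\sum_{u\in S''}v_ut^u.
$$
Fix general $\bp'$ and $\bp''$. The conditions $f'_\varepsilon\in\cF(V_S,\bp',\bc')$ and $f''_\varepsilon\in\cF(V_S,\bp'',\bc'')$ define a closed family of cones. The fiber at $\varepsilon=0$ is $\cF(V_{S'},\bp',\bc')\times\cF(V_{S''},\bp'',\bc'')$. For $\varepsilon\neq0$ we have $f''_\varepsilon(t)=\varepsilon^{-\omega_0}f'_\varepsilon(\varepsilon^{-\omega}t)$, so the fiber is isomorphic to $\cF(V_S,(\bp',\varepsilon^{-\omega}\bp''),\bc)$. Again apply (C2).
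\end{proof}

\begin{corollary}\label{cor:pieces}
Fix $l\geq2$. Let $S$ be the cube $\{0,\dots,l\}^s$ or, if $s=2$, the triangle $\{u\in\Z_{\geq0}^2:u_1+u_2\leq l-1\}$. There is an integer $K$ with $K|S|=h+o(h)$ and with the following property. If $\bc$ is divided into $K$ possibly empty subsequences $\bc^1,\dots,\bc^K$ and $b'$ further entries, then
$$
\psi(V^+,\bc)\leq\sum_{j=1}^K\psi(V_S,\bc^j)+rb'.
$$
\end{corollary}
\begin{proof}
Tile $\Z^s$ by a grid of translates of the cube, or of the rectangle $\{0,\dots,l-1\}\times\{0,\dots,l\}$. In the second case the line $u_1+u_2=l-\frac12$ divides the rectangle into $S$ and a translate of $-S$, and we take these as tiles. Translating $S$ or replacing it by $-S$ does not change $\psi$.

Let $K$ be the number of tiles which meet $S^+$. We have $S^+\subset(k+k_0)\Delta$, where $\Delta$ is the Newton-Okounkov body of $A$ for our coordinates. It is compact and convex, of volume $A^s/s!$, by \cite[Theorem A]{LM}. As $|S^+|=h+o(h)$, we get $K|S|=h+o(h)$.

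Apply Lemma \ref{lem:monomial}, enlarge $S^+$ to the union of the $K$ tiles, and drop the conditions at the $b'$ further points. The union can be cut into its tiles by successive hyperplanes, so Lemma \ref{lem:cut} gives the result.
\end{proof}

\subsection{Many base points: domains of any dimension}

\begin{proof}[Proof of Proposition \ref{prop:many} in the setting of Theorem \ref{thm:higher}]
Choose $l$ so large that $\vartheta=(l/(l+1))^s$ satisfies
$$
\vartheta>1-\eta,\qquad(1-\vartheta)\sum_im_i^s<\gamma.
$$
Take $N$ large enough for Lemma \ref{lem:poly} to apply with $t=(l+1)^s$. Let $S$ be the cube, and put $\Omega=N(l+1)^s-l^s\sum_im_i^s$.

The graded algebra generated by $V_S$ has dimension $(ml+1)^s$ in degree $m$. It is a quotient of a polynomial ring in $t$ variables, so $F$ is regular on it. Hence $\psi(V_S,\emptyset)\leq\Omega$.

Next let $I_0$ be the set of $l^s$ common zeros of the functions $g_j=t_j^l-1$. It imposes independent conditions on $V_S$. Let $V_0\subset V_S$ be the subspace vanishing on $I_0$. Form the algebra $R(\cO,I_0)$ of Section \ref{sec:few} on the torus. Let $R$ be the subalgebra generated by the elements of degree one with $\sigma\in V_0$. Then $\dim R_1=t$, so $F$ is regular on $R$. The differentials of the $g_j$ span the cotangent spaces at $I_0$. So $R_m$ contains all elements with $\sigma=0$, and
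$$
\dim R_m=\dim V_0^m+l^s\binom{m+s-1}s.
$$
Here $V_0^m$ is the span of the $m$-fold products.

Consider the linearly independent polynomials $g^\nu t^u$ with $0\leq\nu_j<m$, $0\leq u_j<l$ and $|\nu|\geq m$. There are $l^s\big(m^s-\binom{m+s-1}s\big)$ of them, and they lie in $V_0^m$. Indeed, $V_0$ contains $g_j$ times every monomial of $V_S$ not involving $t_j$. So for $|\alpha|=m$, the space $V_0^m$ contains $g^\alpha$ times every polynomial of degree at most $(m-\alpha_j)l$ in each $t_j$; now choose $\alpha\leq\nu$.

It follows that $\dim R_m\geq m^sl^s$, and so $\dim Q(V_S,I_0)\leq\Omega$. Over $\cF(V_S,I_0,\bc)$ the fibers of $Q(V_S,I_0)$ have dimension at least $\sum(r+1-c_\nu)$. Therefore
$$
\psi(V_S,\bc)\leq\Omega-l^s\qquad\text{for every $\bc$ of length }l^s.
$$

Finally let $\bc$ have length $b$. Since $b\leq(1-\eta)h$ and $Kl^s=\vartheta h+o(h)$, we can divide $\bc$ into at most $K$ subsequences of length $l^s$ and fewer than $l^s$ further entries. Corollary \ref{cor:pieces} gives
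$$
\psi(V^+,\bc)\leq K\Omega-b+o(h)\leq\delta_0+\Big((1-\vartheta)\sum_im_i^s-\gamma\Big)h+o(h)<\delta_0.
$$
We conclude by (\ref{eqn:Qpsi}).
\end{proof}

\subsection{Many base points: surfaces}\label{sec:surfaces}

Let $s=2$. To accommodate $\delta/r$ points the pieces must grow with $r$, and Lemma \ref{lem:poly} no longer applies to them. Put
$$
\mu=\sum_i\binom{m_i}2,\qquad e=\sum_i(m_i-1),\qquad\kappa=2\mu+e-1,\qquad l=\lceil2r/\kappa\rceil.
$$
Then $\tau=\mu+e$ and $d_2=r-\kappa$. In this subsection $O(x)$ denotes a quantity bounded by an absolute constant times $|\m|^2x$. Thus $r$ and $N$ both equal $\kappa l/2+O(1)$. We take $r$ large, so that $l\geq3$.

Let $S$ be the triangle of Corollary \ref{cor:pieces}, so that $V_S$ consists of the polynomials of degree at most $l-1$. Fix general affine linear functions $\ell_1,\dots,\ell_l$, and let $\Pi=\ell_1\cdots\ell_l$. Let $\bp^*$ consist of the $\binom l2$ points $p_{ij}=\{\ell_i=\ell_j=0\}$.

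Suppose an element of $V_S$ vanishes at all $p_{ij}$. On the line $\ell_i=0$ it is a multiple of $\Pi/\ell_i$. After subtracting these multiples it vanishes on all $l$ lines, and so it is zero. Hence the $f\in V_S^N$ which vanish on $\bp^*$ are
\begin{equation}\label{eqn:star}
f=\Pi\sum_{i=1}^l\frac{v_i}{\ell_i},\quad v_i\in\C^N,\qquad\text{and then}\qquad\im d_{p_{ij}}f=\langle v_i,v_j\rangle.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $T\subset\langle1/\ell_1,\dots,1/\ell_l\rangle$ be any subspace of dimension $\rho\geq1$. Then
$$
\dim T^m\geq\binom m2\binom{\rho-1}2.
$$
\end{lemma}
\begin{proof}
We use induction on $\rho$. There is nothing to prove for $\rho\leq2$. Choose $g\in T$ with a pole along one of the lines, say $\ell_i=0$. Let $T'\subset T$ be the hyperplane of functions without a pole along this line. The restrictions of the $1/\ell_j$, $j\neq i$, have distinct poles. So $T'$ restricts isomorphically onto a space $\overline T$ of rational functions on the line. Its elements have $\rho-1$ different orders at any given point, and hence $\dim\overline T^{\,j}\geq j(\rho-2)+1$.

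For $1\leq j\leq m-1$, the elements of $g^{m-j}T'^j\subset T^m$ have poles of order at most $m-j$ along the line. Their coefficients of $\ell_i^{-(m-j)}$ fill $\overline T^{\,j}$. Filtering $T^m$ by the order of the pole gives
$$
\dim T^m\geq\dim T'^m+\sum_{j=1}^{m-1}j(\rho-2)\geq\binom m2\bigg(\binom{\rho-2}2+\rho-2\bigg),
$$
as required.
\end{proof}

We also need to control the lines of $X$ which lie in too many planes. We identify a pair of vectors with a linear map $\C^2\to\C^N$.

\begin{lemma}\label{lem:lines}
Let $X$ be general and $j\in\{1,2\}$. The linearly independent pairs $(v,v')$ with $\langle v,v'\rangle\subset\hX$ and $c(v,v')\leq\tau-j$ form a set of dimension at most $(2-j)N+O(1)$.
\end{lemma}
\begin{proof}
Fix an independent pair, and take it as the first two basis vectors. A tuple $F$ vanishing on $\langle v,v'\rangle$ has the form
$$
F_i=\sum_{a+a'<m_i}z_1^az_2^{a'}F_{i,a,a'}(z_3,\dots,z_N),
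$$
where the $F_{i,a,a'}$ are $\tau+L$ arbitrary forms of positive degree. We have $\C y+\langle v,v'\rangle\subset\hX$ exactly when all of them vanish at $y$.

Impose these forms one at a time on $\C^{N-2}$. If $c(v,v')\leq\tau-j$, at least $j$ of them fail to lower the dimension. Each such form vanishes on a component of the zero locus of its predecessors. That component is a cone of dimension at least $N-2-\tau-L$, so it contains this many linearly independent vectors. These vectors impose independent conditions on the form.

The $F$ in question therefore have codimension at least $j(N-2-\tau-L)$. There are $2N$ parameters for $(v,v')$, and the lemma follows by projecting the incidence variety to the space of all $F$.
\end{proof}

\begin{proposition}\label{prop:star}
Let $X$ be general, and put $\varphi_c=\dim\cF(V_S,\bp^*,(c,\dots,c))$. Then $\varphi_0=0$, and
$$
\varphi_c\leq\Big(c-\frac12\Big)\frac{l^2}2+O(l)\qquad\text{for }1\leq c\leq\tau.
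$$
\end{proposition}
\begin{proof}
We use the description (\ref{eqn:star}). If $c=0$, all $v_i$ vanish. We distinguish three further cases.

\vspace{6pt}
\noindent\textbf{$\bullet$ Case $c=\tau$.}
The tuples $(v_1,\dots,v_l)$ of rank $\rho\geq1$ form a variety of dimension $\rho(N+l-\rho)$. For such a tuple, the coordinates of $f/\Pi$ span a space $T$ of dimension $\rho$. The equation $F_i(f)=0$ imposes $\dim T^{m_i}$ linear conditions on $F_i$. By Lemma \ref{lem:growth}, for general $F$ the solutions of rank $\rho$ have dimension at most
$$
\rho(N+l-\rho)-\mu\binom{\rho-1}2.
$$
Write $\rho=\theta l$ with $0\leq\theta\leq1$, and use $N=(2\mu+e-1)l/2+O(1)$. The bound becomes
$$
\frac{l^2}2\Big(\mu(2\theta-\theta^2)+(e-1)\theta+2\theta(1-\theta)\Big)+O(l).
$$
The three terms in the bracket are at most $\mu$, $e-1$ and $\frac12$. Their sum is at most $\tau-\frac12$.

\vspace{6pt}
\noindent\textbf{$\bullet$ Case $c=\tau-1$.}
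Suppose first that $e\geq2$. Dependent pairs of vectors form a set of dimension $N+1$. By Lemma \ref{lem:lines}, each of the pairs $(v_1,v_2),(v_3,v_4),\dots$ therefore lies in a set of dimension $N+O(1)$. Hence
$$
\varphi_c\leq\frac{Nl}2+O(l)=\Big(\mu+\frac{e-1}2\Big)\frac{l^2}2+O(l).
$$
As $e\geq2$, we have $\mu+\frac{e-1}2\leq\tau-\frac32$.

If $e=1$, then $X$ is a nonsingular quadric and $\tau=2$. For an independent pair spanning an isotropic plane, $\langle v,v'\rangle^\perp\cap\hX$ has dimension $N-3$, so $c(v,v')=2$. Thus all $v_i$ are proportional, and $\varphi_c\leq N+l=O(l)$.

\vspace{6pt}
\noindent\textbf{$\bullet$ Case $1\leq c\leq\tau-2$.}
The tuples of rank at most one have dimension $O(l)$. In any other tuple, every nonzero $v_i$ belongs to an independent pair $(v_i,v_j)$. By Lemma \ref{lem:lines}, each $v_i$ then lies in a fixed set of dimension $O(1)$. So $\varphi_c=O(l)$.
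\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many} in the setting of Theorem \ref{thm:main}]
Let $\bc$ be a sequence occurring in (\ref{eqn:Qpsi}), and let $b_0$ be the number of its zero entries. We show that $\psi(V^+,\bc)<\delta_0$.

\vspace{6pt}
\noindent\textbf{$\bullet$ Case $b_0\geq\gamma h/2$.}
The coordinates of $f\in\cF(V^+,\bp,\bc)$ vanish at $b$ general points, and doubly at $b_0$ of them. By \cite[Theorem 1.1]{AH}, for all large $k$ the restriction map from $H^0(A^{k+k_0})$ to any general union of points of multiplicity at most two has maximal rank. Since $\cF\neq\{0\}$, our conditions are independent. Therefore
$$
\psi(V^+,\bc)\leq N(\dim V^+-b-2b_0)+rb\leq(N-\gamma N)h+o(h).
$$
This is less than $\delta_0$ if $\gamma N>\sum_im_i^2$.

\vspace{6pt}
\noindent\textbf{$\bullet$ Case $b_0<\gamma h/2$.}
Recall that $|S|=\binom{l+1}2$. The graded algebra generated by $V_S$ is a quotient of $R^{(l-1)}$. Lemma \ref{lem:uniform} therefore gives
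$$
\psi(V_S,\emptyset)=N|S|-\sum_i\binom{m_i(l-1)+2}2=d_2|S|+O(l).
$$
Let $\underline c$ be the constant sequence $(c,\dots,c)$ of length $\binom l2$. Then
\begin{align*}
\psi(V_S,\underline c)-d_2|S|&\leq\varphi_c+(r-c)\binom l2-(r-\kappa)\binom{l+1}2\\
&=\varphi_c-c\binom l2-rl+\kappa\binom{l+1}2=\varphi_c-\frac{cl^2}2+O(l).
\end{align*}
By Proposition \ref{prop:star} this is at most $O(l)$ for $c=0$, and at most $-l^2/4+O(l)$ for $c\geq1$.

Next we check that there are enough pieces. We have
$$
K\binom l2=\Big(1-\frac2{l+1}\Big)h+o(h),\qquad b\leq\frac\delta r=\Big(1-\frac\kappa r\Big)h+o(h),
$$
and $2/(l+1)<\kappa/r$ by the choice of $l$. So $b\leq K\binom l2$. We may therefore sort $\bc$ into at most $K$ constant sequences of length $\binom l2$, with fewer than $(\tau+1)\binom l2$ entries left over. Corollary \ref{cor:pieces} gives
$$
\psi(V^+,\bc)\leq d_2h+O(h/l)-\frac{b-b_0}2+o(h)\leq\delta_0+\Big(O(1/l)-\frac\gamma4\Big)h+o(h).
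$$
Here $\gamma=1/25$. The right side is less than $\delta_0$ once $l$ exceeds a suitable absolute constant times $|\m|^2$.
\end{proof}

This proves the formula in Theorem \ref{thm:main}, and it remains to record what was required of $X$. Lemma \ref{lem:lines} and Proposition \ref{prop:star} hold on a dense open set which depends only on $\m$ and $r$. The numerical inequalities hold when $r$ exceeds an absolute constant times $|\m|^4$. The only other requirement is the conclusion of Lemma \ref{lem:uniform}. It holds for every nonsingular $X$ if $r$ is large, and for very general $X$ if $N\geq3|\m|^9$. This gives the last two statements of the theorem.

\section{Interpolation}

\begin{proof}[Proof of Corollary \ref{cor:interpolation}]
By Proposition \ref{prop:few}, $\dim\Mor_\beta(Y,X)\leq\delta$. So the condition $rn\leq\delta$ is necessary.

For the converse it suffices, by Theorem \ref{thm:main}, to show that $\E_{Y,\beta}\neq0$. Let $\Gamma\in|A|$ be a nonsingular curve. The class $\theta_A=-\frac12\pi_*(\xi^2c_1(A))$ is the pullback of the theta class under the restriction map $J\to\mathrm{Pic}(\Gamma)$. This map is finite, so $\int_J\theta_A^q>0$. By (\ref{eqn:Esurface}), $\E_{Y,\beta}$ is a polynomial in $k$ with leading term
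$$
\frac{(d_2k)^q}{q!}\int_J\theta_A^q.
$$
It is therefore positive for large $k$.

The maps counted in Theorem \ref{thm:main} lie in the nonsingular scheme $\mathcal{H}^\circ$ of dimension $\delta$, and the evaluation map to $X^n$ is smooth at them. The tangent space at $f$ is $H^0(f^*T_X)$, which gives the last assertion.
\end{proof}

\section{Quadrics and domains of dimension at least three}

\begin{proof}[Proof of Proposition \ref{prop:quadric}]
Since $r\cdot s!$ divides $k$, we have $h\equiv h_2\equiv1$ modulo $r$. So $r$ divides $\delta=(r+2)h-1-h_2$, and
$$
h-n=\frac{h_2-2h+1}r=\frac{2^s-2}r\,h+o(h).
$$
Choose a linear subspace $U\subset\hX$ of dimension at least $(r+1)/2$. The tuples $f\in H^0(\cO(k))\otimes U$ which vanish at $p_1,\dots,p_n$ form a vector space of dimension at least
$$
\frac{r+1}2(h-n)=(2^{s-1}-1)\frac{r+1}r\,h+o(h).
$$
For $s\geq3$ we have $2^{s-1}-1\geq s$, so this dimension exceeds $sn$. Hence there is a nonzero such $f$ with $\im d_{p_\nu}f$ orthogonal to $x_\nu$ for every $\nu$. By Lemma \ref{lem:Z}, it gives a point of $Z$ outside the open subset $Z\cap\Mor_\beta(Y,X)$.

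Here $\P(\mathcal{E})$ is a projective space. The successive equations of $Z$ extend to forms on all of it: take Taylor coefficients in fixed coordinates, and a linear projection of $H^0(\cO(2k))$ onto $H^0(\cI^2(2k))$. By Proposition \ref{prop:degree} the product of their degrees is $\vT$. The refined B\'ezout theorem \cite[Example 12.3.1]{F} says that $Z$ has at most $\vT$ irreducible components.

If $\Tev$ is defined, each of the maps which it counts is a component of $Z$. The point found above lies on a further component. So $\Tev<\vT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000).

\bibitem{BLLRST} R. Beheshti, B. Lehmann, C. Lian, E. Riedl, J. Starr and S. Tanimoto, \emph{On the asymptotic enumerativity property for Fano manifolds}, arXiv:2310.15252.

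\bibitem{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962).

\bibitem{BY} T. Browning and S. Yamagishi, \emph{Rational surfaces on low degree hypersurfaces}, arXiv:2508.18938.

\bibitem{BP} A. Buch and R. Pandharipande, \emph{Tevelev degrees in Gromov-Witten theory}, arXiv:2112.14824.

\bibitem{C} A. Cela, \emph{Quantum Euler class and virtual Tevelev degrees of Fano complete intersections}, arXiv:2204.01151.

\bibitem{CPS} A. Cela, R. Pandharipande and J. Schmitt, \emph{Tevelev degrees and Hurwitz moduli spaces}, arXiv:2103.14055.

\bibitem{dJS} A. J. de Jong and J. Starr, \emph{Higher Fano manifolds and rational surfaces}, Duke Math. J. 139 (2007).

\bibitem{D} M. Dumnicki, \emph{Cutting diagram method for systems of plane curves with base points}, Ann. Polon. Math. 90 (2007).

\bibitem{F} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

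\bibitem{J} Y. Jiang, \emph{Enumerative geometry on KSBA moduli spaces}, arXiv:2605.19923.

\bibitem{KZ} D. Kazhdan and T. Ziegler, \emph{Properties of high rank subvarieties of affine spaces}, Geom. Funct. Anal. 30 (2020).

\bibitem{LaP} A. Landesman and A. Patel, \emph{Interpolation problems: del Pezzo surfaces}, arXiv:1601.05840.

\bibitem{La} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952).

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{L} C. Lian, \emph{Asymptotic geometric Tevelev degrees of hypersurfaces}, arXiv:2203.08171.

\bibitem{LP} C. Lian and R. Pandharipande, \emph{Enumerativity of virtual Tevelev degrees}, arXiv:2110.05520.

\bibitem{M} H. Mishra, \emph{Morphism spaces on low degree hypersurfaces}, arXiv:2609.20783.

\bibitem{T} J. Tevelev, \emph{Scattering amplitudes of stable curves}, arXiv:2007.03831.

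\end{thebibliography}

\end{document}
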